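# Absolute Rb-Cs Collision Coefficient from a Single-Atom Probe without Number Calibration or Cloud Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how a single Cs atom can measure its inelastic collision coefficient with a Rb cloud without a prior calibration of the Rb atom number and without a model of either cloud. Random displacements of the probe replace the overlap integral by a known volume. Modulating the Rb loading rate yields the atom number from the part of the fluorescence noise that is in quadrature with the mean signal. We prove bias bounds for both steps, valid for arbitrary cloud shapes and Rb loss laws. For parameters modelled on the experiment of Weber *et al.*, they confine the bias to between −6% and +2%, compared with a reported systematic uncertainty of 56%. The work is theoretical and reports no new measured value.

## I. Introduction

Light-induced collisions between unlike atoms limit the atom numbers in two-species magneto-optical traps (MOTs) [1,2]. Their strength is expressed by a coefficient $\beta$, which an experiment sees only multiplied by the overlap integral of two density distributions. Weber *et al.* [3] reduced one of the two clouds to single Cs atoms, immersed in a MOT of up to 3300 Rb atoms. This removed Cs-Cs collisions from the analysis and gave $\beta=(1.6\pm0.3)\times10^{-10}\,\mathrm{cm^3/s}$. The systematic uncertainty was 56% and came mostly from the Rb atom number and the cloud radii.

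The same inputs enter other measurements. In a balanced Rb-Cs MOT, Harris *et al.* [2] found $(0.9\pm0.2)\times10^{-10}\,\mathrm{cm^3/s}$ for the loss of Cs, with a further uncertainty of up to 30%, mainly from cloud sizes. Recent MOT studies [4] and single-atom probes of ultracold gases [5,6] still build the density from an atom number and a measured or modelled profile. Two atoms in one optical tweezer have a calculable overlap [7], but do not give $\beta$ under the conditions of a large cloud.

For the atom number, direct counting reaches about 1200 atoms [8]. A calibration by optical pumping has been reported at 10% [9], and the number obtained by destructive imaging in Ref. [6] is quoted at 5%. Closest to our approach, Bhatt *et al.* [10] calibrated the majority species of a two-species MOT to 25% from the ratio of variance to mean. That ratio is masked by technical noise at large atom numbers. It also depends on the loss mechanism, falling to 3/4 of the Poisson value for pair loss [11].

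For the overlap, van der Meer [12] showed that the event rate of two colliding beams, integrated over their displacement, does not depend on their profiles. Displacement scans and passages through a cloud have been used with trapped ions [13,14]. In Ref. [13], deviations from a static overlap model were attributed to fluctuations of the cloud. A single neutral probe adds a further problem: it is removed by the event it measures, so surviving probes favour regions of low density.

Here we remove both the number calibration and the cloud model. We randomize van der Meer's scan and bound the survival bias for an arbitrary fluctuating cloud. For the atom number we build on the idea of measuring a quantum by its shot noise [15,16]. The new element is that, under modulated loading, the *quadrature* component of the noise isolates the arrival of single atoms from losses, photon noise and laser noise. To our knowledge, neither this calibration nor the two bias bounds have been given before.

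## II. Proposed experimental setup

We consider the apparatus of Ref. [3] with two additions.

First, the centre of the Cs trap can be displaced relative to the Rb cloud by a calibrated vector $\mathbf d$, within the field of view of the detector. Cs loading is blocked while one atom is present [17]. The measurement then proceeds in steps. At the start of each step, $\mathbf d$ is drawn afresh and uniformly from a region $B$ of volume $V_B$ that encloses the Rb cloud. A settling time $t_s$ is followed by a gate of length $t_g$. We record whether the probe is lost inside the gate, and treat loss times as known. After a loss, the sequence resumes with the next atom. The background loss rate $\gamma$ is measured with the probe parked outside the cloud.

Second, the flux of the beam that loads the Rb MOT is modulated periodically at angular frequency $\Omega$, while the Rb fluorescence $I(t)$ is recorded. The depth, delay and waveform of the modulation need not be known.

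The analysis rests on five assumptions.

1. The Rb density $n(\mathbf r,t)\ge0$ is an arbitrary random function with integral $N(t)$. The probe does not alter it before being lost, and the probe's loss rate never exceeds some $\Gamma_{\max}$.
2. During the gate the probe is at $\mathbf d+\boldsymbol\xi(t)$. Given the past, the motion $\boldsymbol\xi$ and the density $n$ are independent of $\mathbf d$. This describes a trap with linear response that has settled.
3. Given the past, on average at most a fraction $\varepsilon_2$ of the Rb atoms lies outside $B+\boldsymbol\xi$. This requires only an upper bound on the cloud sizes.
4. Rb atoms arrive as a Poisson process with periodic rate $R(t)$. They may leave singly or in groups, at any rates. The relevant moments are finite and periodic.
5. The fluorescence is linear in $N$, with the noise described in Sec. IV.

## III. Analysis of Cs atom dynamics

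A probe at position $\mathbf x(t)$ is lost at the rate

$$\Gamma(t)=\gamma+\beta\,n(\mathbf x(t),t).\tag{1}$$

We count loss events per exposure time, which requires no steady state of the Cs trap. This already matters for the parameters of Ref. [3], where the mean Cs number is equated to $R_{\rm Cs}/\Gamma$, with $R_{\rm Cs}$ the Cs loading rate. For a trap that starts empty, the average over a time $T_0$ is smaller by the factor $1-(1-e^{-\Gamma T_0})/(\Gamma T_0)$. The quoted coefficient and radii correspond to apparent rates of 1.46 and 4.74 s⁻¹ at $N=1000$ and 3300. If the whole 3 s trace is averaged, the true rates are 0.99 and 4.38 s⁻¹, which lowers $\beta$ by 33% and 8%.

We first treat the overlap. Let $\langle\cdot\rangle_j$ denote the average conditional on everything that happened before the displacement of step $j$ is drawn. The functions $n$ and $\mathbf x$ are continued to the end of the step as they would evolve without a loss. By assumption 2 we may average over $\mathbf d$ at fixed $n$ and $\boldsymbol\xi$. At every instant of the gate,

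$$\langle n(\mathbf d+\boldsymbol\xi,t)\rangle_j=\frac1{V_B}\Big\langle\int_{B+\boldsymbol\xi}n(\mathbf r,t)\,d^3r\Big\rangle_j .\tag{2}$$

By assumption 3, this lies between $(1-\varepsilon_2)\langle N\rangle_j/V_B$ and $\langle N\rangle_j/V_B$, however the cloud is shaped and however it moves. If $\beta$ depends on position, the same argument applies to $\beta n$, and the method returns the average of $\beta$ over the Rb cloud.

Next we include survival. For a step starting at $t_j$, the probability of a loss inside the gate is

$$p_j=\int_{\rm gate}\Big\langle\Gamma(t)\,e^{-\int_{t_j}^t\Gamma\,dt'}\Big\rangle_j\,dt .\tag{3}$$

The exponential lies between $1-\varepsilon_1$ and 1, where $\varepsilon_1=\Gamma_{\max}(t_s+t_g)$ is taken to be less than 1. Let $\Lambda=\sum_{j=1}^Jp_j$, and let $\bar N$ be the average of $\langle N\rangle_j$ over all $J$ gates. Equations (1)–(3) give

$$(1-\varepsilon_1)\Big[\gamma+(1-\varepsilon_2)\frac{\beta\bar N}{V_B}\Big]\le\frac{\Lambda}{Jt_g}\le\gamma+\frac{\beta\bar N}{V_B}.$$

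With the background-to-signal ratio $g=\gamma V_B/(\beta\bar N)$, it follows that

$$1-\varepsilon_1(1+g)-\varepsilon_2\;\le\;\frac{V_B}{\beta\bar N}\Big(\frac{\Lambda}{Jt_g}-\gamma\Big)\;\le\;1.\tag{4}$$

The sum $\Lambda$ is estimated by the number of gated losses. If the run stops at the $K$th such loss, then

$$\Pr(\Lambda\le xK)\le e^{-K(x-1-\ln x)}\qquad(0<x<1),\tag{5}$$

and the same bound holds for $\Pr(\Lambda\ge xK)$ when $x>1$.

The proof is the standard exponential argument [18]. Let $y_j\in\{0,1\}$ indicate a gated loss. For any real $\theta$,

$$\langle e^{\theta y_j}\rangle_j=1+p_j(e^\theta-1)\le e^{p_j(e^\theta-1)}.$$

Hence $\exp\sum_j[\theta y_j-p_j(e^\theta-1)]$ is a nonnegative supermartingale, and its mean at the stopping time is at most 1. For $e^\theta=1/x$, its value on either event in question is at least $e^{K(x-1-\ln x)}$. Markov's inequality gives Eq. (5). No independence between steps is needed, so the cloud may drift.

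For large $K$, the relative statistical error of $\beta$ is therefore $(1+g)/\sqrt K$. This is close to optimal. A loss record has log-likelihood $\sum_i\ln\Gamma(t_i)-\int\Gamma\,dt$ [19]. Even if $n$ and $\mathbf x$ are known exactly, the Fisher information about $\ln\beta$ is

$$\Big\langle\int\frac{(\beta n)^2}{\Gamma}\,dt\Big\rangle\le\Big\langle\int\beta n\,dt\Big\rangle ,$$

and the right side is the mean number of Rb-induced losses. Our gates contain $K/(1+g)$ of these. Per counted collision, and for known $\gamma$, the method is thus within a factor $\sqrt{1+g}$ of the Cramér-Rao limit for a perfectly known cloud.

One length standard is unavoidable. Multiplying all lengths by $\lambda$ and $\beta$ by $\lambda^3$ leaves every count and signal unchanged. Here that standard is the scale of $\mathbf d$.

## IV. Analysis of Rb atom dynamics

It remains to find $\bar N$. Let $\ell_k(t)$ be the rate of events that remove $k$ Rb atoms, and put $a=\sum_kk\ell_k$ and $b=\sum_kk^2\ell_k$. Then

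$$dN=(R-a)\,dt+dM,\tag{6}$$

where the martingale $M$ has mean variance rate $D=R+\langle b\rangle$. Choose a reference number $N_*$, put $\nu=N-N_*$ and $m=\langle\nu\rangle$, and write

$$a=a_0+\kappa\nu+\rho_a,\qquad b=b_0+b_1\nu+\rho_b .\tag{7}$$

The constants are arbitrary, with $\kappa\ge0$. Equation (7) only defines the remainders $\rho_a$ and $\rho_b$. In practice $\kappa$ is the relaxation rate of the fluorescence, which needs no calibration.

Eliminating $R$ through $\dot m=R-\langle a\rangle$ gives the exact relation

$$D=\dot m+a_0+b_0+(\kappa+b_1)\,m+\langle\rho_a+\rho_b\rangle .\tag{8}$$

The unknown linear loss coefficients multiply $m$. The term $\dot m$ is in quadrature with $m$ and has coefficient one, because atoms arrive singly. This coefficient serves as the number standard.

After subtraction of the dark level, the signal is

$$I(t)=qN(t)\,[1+\zeta(t)]+\eta(t),\tag{9}$$

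with an unknown signal per atom $q$. The laser noise $\zeta$ is stationary, has zero mean and is independent of the atoms. Its covariance is $c(s)$, with $c(0)=\sigma^2$. Given $N$ and $\zeta$, the detector noise $\eta$ has zero mean. Its covariance is the shot-noise term $q^2\tau_pN(1+\zeta)\delta(t-t')$ plus any stationary electronic term. Here $\tau_p$ is the excess noise factor divided by the detected photon rate per atom.

We filter the signal as follows. Let $\psi$ be the odd function equal to $2s/\tau$ on $[0,\tau/2]$, to $3/2-s/\tau$ on $[\tau/2,3\tau/2]$, and to zero beyond. It satisfies $\int\psi^2=\tau$ and $\int|\psi|=3\tau/2$. Define

$$X(t)=\int\phi(s)\,I(t+s)\,ds,\qquad\phi=\kappa\psi-\psi'.$$

For $\kappa=0$, this is the second difference of three consecutive bins of length $\tau$. Let $S(t)$ be the variance of $X(t)$ from cycle to cycle.

For a periodic $f$, let $\tilde f$ be the average of $f(t)e^{-i\Omega t}$ over one period. Put $\chi=\int\psi^2\cos(\Omega s)\,ds$ and $A=\Omega|\tilde m|$, and assume that both are positive. The calibration is

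$$\hat q=\frac{1}{\Omega\chi}\,\mathrm{Im}\,\frac{\tilde S}{\widetilde{\langle I\rangle}} .\tag{10}$$

We show that $|\hat q/q-1|\le\delta$, where

$$\delta=\kappa\tau_p+\frac{9N_*\kappa\sigma^2\tau^2}{2\chi}+\frac{|\widetilde{\langle\rho_a+\rho_b\rangle}|}{A}+\frac{4u\sqrt W+2u^2+\sigma^2\|\phi\|_1^2\Delta^2}{\pi\chi A}.\tag{11}$$

Here $\|\phi\|_1=\int|\phi|\le4+3\kappa\tau/2$. The quantities $\Delta^2$, $W$ and $u$ are the maxima over one period of $\langle\nu^2\rangle$, of $\int\psi^2(s)D(t+s)\,ds$, and of the standard deviation of $\int\psi(s)\rho_a(t+s)\,ds$.

The three contributions $qN$, $qN\zeta$ and $\eta$ to Eq. (9) are mutually uncorrelated, so their variances add. We treat them in turn. All processes under the integrals are evaluated at $t+s$.

For the atomic contribution, we use $\int\phi=0$, integrate by parts and insert Eqs. (6) and (7):

$$\int\phi N\,ds=\int\psi\,dM+\int\psi\,(R-a_0)\,ds-\int\psi\rho_a\,ds .$$

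The first term has variance $\int\psi^2D\,ds$, and the second is deterministic. By the Cauchy-Schwarz inequality, the third changes the variance by an amount $e_1(t)$ with $|e_1|\le2u\sqrt W+u^2$.

The laser noise contributes $q^2\iint\phi(s)\phi(s')c(s-s')\langle N(t+s)N(t+s')\rangle\,ds\,ds'$. Inserting $N=N_*+\nu$, the double integral becomes a constant plus

$$2N_*\int\phi\,(c*\phi)\,m\,ds+e_2(t),\qquad e_2=\Big\langle\Big(\int\phi\,\nu\zeta\,ds\Big)^2\Big\rangle ,$$

where $*$ denotes convolution. Minkowski's inequality gives $0\le e_2\le\sigma^2\|\phi\|_1^2\Delta^2$.

The detector noise contributes a constant plus $q^2\tau_p\int\phi^2m\,ds$. Altogether,

$$\frac{S}{q^2}=\mathrm{const}+\int\psi^2D\,ds+\int\big[\tau_p\phi^2+2N_*\phi\,(c*\phi)\big]\,m\,ds+e_1+e_2 .\tag{12}$$

An even kernel $h$ multiplies a Fourier coefficient by the real number $\int h\cos(\Omega s)\,ds$. The kernel $-h'$ multiplies it by $i\Omega$ times that number. Since $\psi$ is odd and $c$ is even, the odd parts of $\phi^2$ and $\phi\,(c*\phi)$ are $-\kappa(\psi^2)'$ and $-\kappa[\psi\,(c*\psi)]'$. Equations (8) and (12) therefore give

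$$\frac{\tilde S}{q^2}=\tilde m\,\big[C+i\Omega(\chi+\kappa\tau_p\chi+2N_*\kappa\chi_0)\big]+\chi\,\widetilde{\langle\rho_a+\rho_b\rangle}+\tilde e_1+\tilde e_2 .\tag{13}$$

Here $C$ is real, and $\chi_0=\int\psi\,(c*\psi)\cos(\Omega s)\,ds$ obeys $|\chi_0|\le\sigma^2(3\tau/2)^2$.

We divide by $\widetilde{\langle I\rangle}=q\tilde m$ and take the imaginary part, which removes $C$. Finally, $|\tilde f|\le(2/\pi)\max|f|$ for real $f$, and $|\tilde f|\le(\max f)/\pi$ for $f\ge0$. Applying these to $e_1$ and $e_2$ proves Eq. (11).

Two consequences hold for a stable laser, $\sigma=0$. First, if $a$ and $b$ are linear in $N$ and $\kappa$ is the slope of $a$, then $\hat q=q(1+\kappa\tau_p)$ exactly, for any filter time and waveform. The correction is of the order of the inverse number of photons detected per trapped atom.

Second, the bias can be made arbitrarily small for any polynomial loss law, including two- and three-body loss, provided the moments of $N$ stay bounded. Take $\kappa=0$ and let $\tau\to0$ at fixed $\Omega\tau$ and fixed $\tilde R\ne0$. The mean of any polynomial in $N$ has a bounded time derivative, so its Fourier coefficient is $O(1/\Omega)$. Hence $A\to|\tilde R|$, and the third term of Eq. (11) is $O(\tau)$. Because $\int\psi=0$,

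$$u\le\max_t\int|\psi(s)|\,\big\langle[\rho_a(t+s)-\rho_a(t)]^2\big\rangle^{1/2}ds .\tag{14}$$

The mean squared increment is $O(|s|)$, so $u=O(\tau^{3/2})$. Since $W$ and $\chi$ are of order $\tau$, we obtain $\delta=O(\tau)$.

## V. Uncertainty of the collision coefficient

Let $\bar I$ be the Rb signal averaged over the gates. It measures $q\bar N$, with a sampling error that is negligible over millions of gates. Combining Secs. III and IV gives

$$\boxed{\;\hat\beta=\frac{V_B}{\bar I}\;\frac{\mathrm{Im}\big(\tilde S/\widetilde{\langle I\rangle}\big)}{\Omega\chi}\,\Big(\frac{K}{Jt_g}-\gamma\Big)\;}\tag{15}$$

The units of the detector cancel. Apart from statistical fluctuations, and when both factors on the left are positive, Eqs. (4) and (11) give

$$(1-\delta)\,[1-\varepsilon_1(1+g)-\varepsilon_2]\le\hat\beta/\beta\le1+\delta .\tag{16}$$

The following numbers are projections evaluated from these formulas. From Ref. [3] we take $N_*=3000$, $\gamma=0.03$ s⁻¹, the reported $\beta$, a Rb count rate of $10^8$ s⁻¹, and $1/e$ radii of 6.6 µm for Cs and 26.4 µm for Rb. The other parameters are our assumptions.

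For the scan, we choose a ball of radius 80 µm centred on the cloud, $t_s=1$ ms and $t_g=2$ ms. Then $\beta\bar N/V_B=0.22$ s⁻¹ and $g=0.13$. Even for Gaussian clouds 15% larger than quoted, $\varepsilon_2<0.5\%$. Reference [3] states a peak density of $6.5\times10^{10}$ cm⁻³, twice the value implied by its radii. We use this larger density, which gives $\Gamma_{\max}=10.4$ s⁻¹ and $\varepsilon_1=3.1\%$. Equation (4) then limits the scan bias to between −4% and 0.

For the calibration, we assume pure pair loss, $a=\beta_2N^2$ and $b=2a$, and a sinusoidal loading rate between 0 and 6000 s⁻¹ at 10 Hz. This gives $\beta_2=3.3\times10^{-4}$ s⁻¹, $\kappa=2$ s⁻¹ and $\rho_a=\beta_2\nu^2$. We take $\tau=6$ ms, $\sigma=10^{-3}$ and $\tau_p=60$ µs, corresponding to an excess noise factor of 2. Then $A=1500$ s⁻¹, $\chi A=8.7$ and $W\approx72$.

We evaluate the moments of $\nu$ in the Gaussian approximation, with variance $3N_*/4$. This gives $\Delta^2\approx4600$ and $\langle\nu^4\rangle^{1/4}\lesssim85$. The corresponding fourth-moment norm of the increment of $N$, averaged with weight $|\psi|$, is at most about 21. Equation (14) and the Cauchy-Schwarz inequality yield

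$$u\lesssim2\beta_2\times85\times21\times\tfrac32\tau\approx0.011.$$

The four terms of Eq. (11) are then 0.01%, 0.02%, 0.1% and 1.6%, so $\delta<2\%$. The total bias lies between −6% and +2%.

For the statistical error, we assume $T=10^4$ s of continuous operation, comparable to the accumulated recording time of Ref. [3]. Three contributions arise.

- Three quarters of the time is spent scanning, with a probe present about 70% of that time. This gives $K\approx900$ and an error of 3.8%.
- The remaining quarter determines $\gamma$ and contributes 1.6%.
- In the Gaussian approximation, the relative variance of $\hat q$ is at most about $\int C_X^2\,ds/(Tq^4\chi^2A^2)$, where $C_X$ is the autocovariance of $X$. With $\int C_X^2\,ds\approx\tau S^2$ and $S/q^2\lesssim D\tau+6N_*\tau_p/\tau+16\sigma^2N_*^2\approx380$, this contributes 3.4%.

The last error does not grow with $N_*$ at fixed $\kappa$ until laser noise dominates, because $S$ and $A$ are then both proportional to $N_*$. Resolving single Rb atoms is not required.

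| Method | Statistical | Systematic |
|---|---|---|
| Balanced MOT, measured [2] | 22% | up to 30% |
| Single-atom probe, measured [3] | 19% | 56% |
| Equation (15), projected | about 5% | −6% to +2% |

The last entry is a worst-case interval within the model of Sec. II. An error in the scale of $\mathbf d$ must be added three times, so 0.3% per axis contributes about 1%. Departures from the model must be checked in a given apparatus. They include a Cs trap that changes under displacement, nonlinear fluorescence and super-Poissonian loading. In addition, a loading beam that ejects $x\ll1$ trapped atoms per atom delivered raises $\hat q$ by a fraction $2x$, since it multiplies the modulated part of the drift by $1-x$ and that of $D$ by $1+x$.

## VI. Conclusion

We have shown that a single-atom probe can determine an absolute inter-species collision coefficient with only a time base and a displacement scale as external standards. The cloud profiles drop out under random displacement, and the atom number follows from the quadrature component of the fluorescence noise. Both steps come with explicit bias bounds. For the Rb-Cs system, the projected systematic uncertainty is about an order of magnitude below that of the single-atom measurement [3]. An improved value of $\beta$ itself requires the experiment to be carried out.

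Equation (2) applies to any probe rate that is linear in the bath density. Given an atom number, it would therefore also remove the cloud model from the spin-exchange rates and collisional frequency shifts measured with single atoms in ultracold gases [5,6].
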